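\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,includehead,width=14cm,height=22.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\textsl{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Wo}{W_{\mathrm{odd}}}
\newcommand{\We}{W_{\mathrm{even}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
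\DeclareMathOperator{\sign}{sign}

\title{A short proof of the tropical invariance of Welschinger numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} 14T90, 14N10}
\keywords{Tropical geometry, Welschinger numbers, broccoli curves, quantum torus}

\begin{document}

\begin{abstract}
  Gathmann, Markwig and Schroeter showed that the numbers of broccoli curves
  do not depend on the conditions imposed, and that for toric Del Pezzo
  degrees they agree with the tropical Welschinger numbers. We derive both
  results from one wall-crossing formula, which we prove directly. The bridges
  of the original proof are replaced by the fact that the square of a sum of
  anticommuting elements is the sum of their squares. We also show by an
  example that the second result needs a restriction if some ends are fixed,
  and prove it under such a restriction.
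\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on broccoli and Welschinger numbers}

The Welschinger invariant of a real Del Pezzo surface is a signed count of the
real rational curves through $r$ real points and $s$ pairs of conjugate points
\cite{Wel05}. For toric surfaces it can be computed by counting tropical
curves, as shown by Mikhalkin \cite{Mik05} for $s=0$ and by Shustin
\cite{Shu06} in general. So this tropical count does not change when the
points move, and one would like to find the reason in the tropical curves
themselves. For $s=0$ it suffices to compare the resolutions of one degenerate
curve \cite{IKS09}. For $s>0$ it does not: the jump caused by one degenerate
curve is cancelled only by other curves that degenerate at the same moment.

Gathmann, Markwig and Schroeter \cite{GMS13} overcame this in two steps. First
they introduced broccoli curves, and proved that their count is invariant by
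examining 18 degenerations. Then they connected broccoli curves to Welschinger
curves by one-parameter families called bridges. This second step needs an
additional vertex type, a matching of vertices, a total order on certain
markings, a second list of degenerations with their signs, and a proof that
the families are bounded.

The first step is now much better understood. G\"ottsche and Schroeter
\cite{GS19} obtained the broccoli invariants by specializing a count with
multiplicities of Block--G\"ottsche type \cite{BG16}, in which parities play
no role; see also \cite{BS19}. Mandel \cite{Man} expressed refined counts of
this kind through products and commutators in a quantum torus, and related
their invariance to wall-crossing. This builds on \cite{GPS10,CPS,FS15}; the
wall-crossing of potentials defined by tropical disks through given points
goes back to Gross \cite{Gro10}. For the second step we know of no tropical
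argument other than the bridges. Both \cite{GS19} and the recent paper
\cite{SS26} refer to \cite{GMS13} for it.

\subsection{The content of this paper}

We prove both steps without classifying degenerate curves and without bridges.
Cutting a curve at a marking leaves two or three branches. We collect all
branches starting at a point $Q$ into an element $W(Q)$ of a quantum torus, so
that the count of curves becomes a coefficient of $W^2$ or $W^3$. When $Q$
moves, $W(Q)$ changes by algebra automorphisms, and these preserve the
coefficient in question. This is the first step. Its ingredients are borrowed:
the refined multiplicities and their specialization from \cite{GS19}, the
potential and its wall-crossing from \cite{Gro10,CPS,Man}, and the use of
square-zero variables from \cite{GPS10,Gro10}. We include a short proof of the
wall-crossing formula in a form that serves both steps.

The new point is the second step. Where a broccoli curve has a complex marking
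with two odd branches and an even edge, a Welschinger curve has a single even
branch in place of the two odd ones. So we want an identity
\[ \Wo^2=2i\,\We \qquad\text{up to terms of direction } 0 \]
in the quantum torus at $q=i$. Since wall-crossing respects products, each
coefficient can be checked at a point $Q$ far away, where the only branches
that matter are single ends. For a toric Del Pezzo degree non-parallel ends
anticommute, and the identity becomes essentially $(x+y+z)^2=x^2+y^2+z^2$.

The definitions are recalled in section \ref{sec-curves}, and the
wall-crossing formula is proved in section \ref{sec-walls}. In section
\ref{sec-broccoli} we obtain the invariance of broccoli numbers for all
degrees and all sets of fixed ends (theorem \ref{thm-broccoli}, which is
\cite[theorem 3.6]{GMS13}). In section \ref{sec-welschinger} we show that
broccoli and Welschinger numbers agree for all toric Del Pezzo degrees and all
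$r$ and $s$ if no end is fixed (theorem \ref{thm-equal}). This is the case that
computes Welschinger invariants. In \cite[corollaries 5.16 and 5.17]{GMS13}
the equality and the resulting invariance are stated for arbitrary fixed ends.
Section \ref{sec-fixed} shows that they are false in this generality, and
proves them under a bound on the number of fixed ends. Results of \cite{GMS13}
are used only in the counterexample.

\section{Oriented marked curves} \label{sec-curves}

We begin with the curves to be counted. They are those of \cite[definitions
2.17, 3.1 and 4.6]{GMS13}, except that we mark a vertex instead of attaching a
contracted end to it.

\begin{notation}
  Fix a \df{degree} $\Delta=(v_1,\dots,v_n)$ of non-zero vectors in $\ZZ^2$
  with sum $0$, a set $F\subset\{1,\dots,n\}$ of \df{fixed ends}, and $r$ real
  and $s$ complex \df{markings}, where
  \begin{equation} \label{eq-dim}
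    r+2s+|F|=n-1.
  \end{equation}
  Let $I$ be the set of all \df{labels}, i.e.\ of the $n$ ends and the $r+s$
  markings. We assume $|I|\ge3$, as there are no curves otherwise. Set $v_k=0$
  for a marking $k$, and for $S,U\subset I$ put
  \[ v_S=\sum_{j\in S}v_j, \qquad \br{S,U}=\det(v_S,v_U). \]
  A vector is \df{even} if it lies in $2\ZZ^2$, and \df{odd} otherwise. A
  \df{collection of conditions} $\calP$ consists of a point $P_k\in\RR^2$ for
  each marking $k$ and a line $L_j$ parallel to $v_j$ for each $j\in F$.
\end{notation}

\begin{definition}[Curves and vertex types]
  A \df{curve} through $\calP$ is a metric tree with $n$ unbounded edges, the
  \df{ends}, together with a continuous map to $\RR^2$ that is affine with
  integral direction vector on each edge and balanced at each vertex. The end
  $j$ has outward direction $v_j$, and maps to $L_j$ if $j\in F$. Each marking
  $k$ is placed on a vertex of its own, which maps to $P_k$. All edges are
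  oriented, the fixed ends inwards and the other ends outwards. An edge has
  the parity of its direction. The following vertex types will occur, where
  $a$ is the absolute value of the determinant of two adjacent directions (the
  incoming ones if the vertex is unmarked).
  \begin{center}
  \begin{tabular}{|c|c|c|c|c|} \hline
    type & marking & incoming & outgoing & multiplicity $m_V$ \\ \hline
    (1) & real    & ---        & odd, odd       & $1$ \\
    (2) & ---     & odd, odd   & odd            & $i^{a-1}$ \\
    (3) & ---     & odd, even  & odd            & $a\,i^{a-1}$ \\
    (4) & ---     & even, even & even           & $a\,i^{a-1}$ \\
    (5) & complex & ---        & odd, odd, odd  & $a\,i^{a-1}$ \\
    (6) & complex & ---        & odd, odd, even & $i^{a-1}$ \\
    (7) & complex & ---        & even, even     & $1$ \\
    (8) & ---     & even, even & two odd ends of equal direction & $-a$ \\
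    \hline
  \end{tabular}
  \end{center}
  A vertex of type (6) has type (6b) if its odd edges are two ends of equal
  direction, and type (6a) otherwise. The number $a$ is odd for the types (2)
  and (5), and even for (3), (4), (6), and (8).
\end{definition}

\begin{definition}[Broccoli and Welschinger numbers]
  A \df{broccoli curve} has only vertices of types (1) to (6). A
  \df{Welschinger curve} has only vertices of types (1) to (5), (6b), (7), and
  (8). Let $\omega_j$ be the lattice length of $v_j$, and $G(\Delta,F)$ the
  group of permutations of the non-fixed ends that preserve their directions.
  The numbers $N^B(\Delta,F,\calP)$ and $N^W(\Delta,F,\calP)$ are defined as
  \[ \frac{\prod_j i^{\omega_j-1}}{|G(\Delta,F)|}\,\sum_C\,\prod_{V\in C}m_V, \]
  summed over the broccoli resp.\ Welschinger curves $C$ through $\calP$.
\end{definition}

\begin{convention} \label{conv-rigid}
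  Curves that have an unmarked vertex with $a=0$ have multiplicity $0$, and we
  discard them throughout. No edge is then contracted, since it would point to
  such a vertex. A curve is determined by $\calP$ and its combinatorial type:
  following the orientation, each unmarked vertex is the intersection point of
  two lines that are already known. In particular all our sums are finite. The
  same applies to the variants and pieces of curves introduced below.
\end{convention}

\begin{remark}[General position] \label{rem-general}
  The curves of one combinatorial type form an open polyhedron, which maps
  linearly to the space of conditions. Conditions are in \df{general position}
  if they avoid all images of positive codimension of these polyhedra and
  their faces \cite[definition 2.10]{GMS13}. By convention \ref{conv-rigid}
  the map is injective for each type that contributes. So $N^B$ and $N^W$ are
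  locally constant on their open loci of general position, and it suffices to
  prove our theorems for $\calP$ outside finitely many hyperplanes.
\end{remark}

\begin{definition}[Refined curves, see \cite{GS19}]
  For $q\in\CC^*$ with $q^4\ne1$ set
  \[ [a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad
     \{a\}=\frac{q^a+q^{-a}}{q+q^{-1}},\qquad
     \varepsilon=\frac{q+q^{-1}}{q-q^{-1}}. \]
  A \df{refined curve} has three kinds of vertices, with edges of any parity:
  unmarked ones with two incoming edges and one outgoing edge, real markings
  with two outgoing edges, and complex markings with three outgoing edges.
  Their multiplicities $m^q_V$ are $[a]$, $1$, and $\{a\}$, respectively. Let
  $N^q(\calP)$ be the sum of $\prod_V m^q_V$ over all refined curves through
  $\calP$.
\end{definition}

\begin{lemma}[The limit $q\to i$, see \cite{GS19}] \label{lem-limit}
  Let $\delta(V)$ be the number of outgoing minus the number of incoming even
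  edges at a vertex $V$ of a refined curve. As $q\to i$, the number
  $\varepsilon^{\delta(V)}m^q_V$ tends to $m_V$ if $V$ has one of the types
  (1) to (6), and to $0$ otherwise.
\end{lemma}

\begin{proof}
  We have $\varepsilon\to0$, and by substitution or l'H\^opital's rule
  \begin{equation} \label{eq-limits}
    \begin{aligned}
      {[a]}&\to i^{a-1}, & \{a\}&\to a\,i^{a-1} &&\text{for odd } a\in\ZZ,\\
      {[a]}/\varepsilon&\to a\,i^{a-1},\qquad & \varepsilon\{a\}&\to i^{a-1}
        &&\text{for even } a\in\ZZ.
    \end{aligned}
  \end{equation}
  This covers the types (1) to (6). A balanced vertex cannot have exactly one
  odd edge. So the other possibilities are two odd edges merging into an even
  one, and a real or complex marking with only even edges. They give
  $\varepsilon[a]$, $\varepsilon^2$, and $\varepsilon^3\{a\}$, which tend to
  $0$.
\end{proof}

\section{Walls and potentials} \label{sec-walls}

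This section contains the wall-crossing formula. We will apply it once for
$q^4\neq1$ and once for $q=i$, so we set up the algebra for both cases.

\begin{definition}[The truncated quantum torus]
  Let $A$ be the complex vector space with basis $e_S$ for $S\subset I$. We
  write $f_S$ for the coefficient of $e_S$ in $f\in A$, and $A_0$ for the span
  of all $e_S$ with $v_S=0$. For each $q$ the rule
  \[ e_S\,e_U=q^{\br{S,U}}\,e_{S\sqcup U} \]
  makes $A$ an associative algebra. Here and below, a symbol with index
  $S\sqcup U$ is $0$ unless $S$ and $U$ are disjoint. For $q^4\ne1$ we put
  $D_S=\ad(e_S)/(q-q^{-1})$, where $\ad(f)g=fg-gf$. With $a=\br{S,U}$ we then
  have
  \begin{equation} \label{eq-Dq}
    D_S\,e_U=[a]\,e_{S\sqcup U},\qquad [D_S,D_U]=[a]\,D_{S\sqcup U}.
  \end{equation}
  For $q=i$ we define $D_S$ as the limit of $D_S$ if $v_S$ is odd, and of
  $D_S/\varepsilon$ if $v_S$ is even. By \eqref{eq-limits} these limits exist,
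  and
  \begin{equation} \label{eq-Di}
    D_S\,e_U=\begin{cases}
      i^{a-1}\,e_{S\sqcup U} & \text{if $a$ is odd},\\
      a\,i^{a-1}\,e_{S\sqcup U} & \text{if $v_S$ is even},\\
      0 & \text{otherwise}.
    \end{cases}
  \end{equation}
  For $a>0$, lemma \ref{lem-limit} turns the second equation of \eqref{eq-Dq}
  into
  \begin{equation} \label{eq-bracket}
    [D_S,D_U]=m_V\,D_{S\sqcup U},
  \end{equation}
  where $V$ is the unmarked vertex with incoming directions $-v_S$ and $-v_U$,
  and $m_V=0$ if it is not of type (2), (3), or (4).
\end{definition}

In both cases $D_S$ is a derivation of $A$, and $D_Se_U=0$ if $\br{S,U}=0$. In
particular $D_S$ vanishes on $A_0$, and $D_S=0$ if $v_S=0$.

\begin{definition}[Generic conditions]
  For $S\subset I$, start with the points $P_k$ and lines $L_j$ with labels in
  $S$, and perform $|S|$ rounds of the following construction: draw the lines
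  through all points in all directions $v_U\neq0$ for $U\subset I$, and then
  add all intersection points of non-parallel lines. We call the results the
  \df{$S$-points} and \df{$S$-lines}. We say that $\calP$ is \df{generic} if,
  for disjoint $S$ and $U$, no $S$-point or $S$-line is contained in a
  $U$-line.
\end{definition}

Each such containment is a linear equation for $\calP$. It is non-trivial,
because translating the conditions in $S$ translates all $S$-points and
$S$-lines. So we exclude only finitely many hyperplanes, and \textsl{from now
on $\calP$ is assumed to be generic}.

\begin{definition}[Wall structures and potentials]
  A \df{wall} $w$ has a set of labels $S_w$ with $v_w:=v_{S_w}\ne0$, an
  operator $X_w\in\CC\,D_{S_w}$, and a support, which is a line or an open ray
  running in the direction $-v_w$. Walls with $X_w=0$ may be added or omitted
  freely. A \df{wall structure} is generated by finitely many \df{initial
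  walls}, each of which is a line $L_j$ with $S_w=\{j\}$ or a ray starting at
  a point $P_k$ with $k\in S_w$. The rule is that whenever two walls $w,w'$
  with disjoint labels and $\br{S_w,S_{w'}}>0$ meet, a new wall with labels
  $S_w\sqcup S_{w'}$ and operator $[X_w,X_{w'}]$ starts at their common point.
  We denote by $X_k$ the sum of the operators of the initial walls starting at
  $P_k$.

  Given $W^0\in A$ with $W^0_\emptyset=0$, the \df{potential} $W:\RR^2\to A$
  is defined by recursion on $|S|$ as
  \begin{equation} \label{eq-potential}
    W(Q)_S=W^0_S+\sum_{(w,x)}\sign\br{S_w,S}\cdot\big(X_wW(x)\big)_S,
  \end{equation}
  summed over all walls $w$ that cross the ray $Q+\RR_{>0}\,v_S$ transversally
  in a point $x$. For $v_S=0$ the sum is empty.
\end{definition}

\begin{lemma} \label{lem-constant}
  A wall with labels $S$ lies on an $S$-line, and its starting point is an
  $S$-point. The function $W_S$ is locally constant outside the $S$-lines.
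\end{lemma}

\begin{proof}
  We use induction on $|S|$. The starting point of the wall is some $P_k$ or
  the crossing of two walls with fewer labels. So it is constructed within
  $|S|-1$ rounds, which gives the first claim.

  Only walls with $S_w\subsetneq S$ contribute to \eqref{eq-potential}. By
  genericity such a wall meets the $(S\setminus S_w)$-lines in finitely many
  points, and by induction $(X_wW)_S$ is constant on the intervals into which
  they divide $w$. The endpoints of these intervals are constructed within
  $|S|-1$ rounds. So if $Q$ is on no $S$-line, the ray $Q+\RR_{>0}\,v_S$ misses
  them and does not start on $w$. Hence each summand is constant near $Q$.
\end{proof}

Together with genericity this shows:
\begin{equation} \label{eq-near}
  \text{if $S\cap U=\emptyset$, then $W_U$ is constant near every $S$-point.}
\end{equation}
In the same way, $X_wW$ is constant near every point of $w$ that is not an
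$I$-point. We call a point \df{general} if it lies on no $I$-line. A piecewise
linear path is \df{general} if it avoids the $I$-points and has general
endpoints and corners.

\begin{proposition}[Wall-crossing formula] \label{prop-crossing}
  Assume that $X_kW(P_k)=0$ for all markings $k$. Then for every general path
  $\gamma$ from $Q$ to $Q'$ we have
  \[ W(Q')-W(Q)=\Omega(\gamma):=
     \sum_{(w,x)}\sign\det(\dot\gamma,v_w)\cdot X_wW(x), \]
  where the sum runs over all crossings $x$ of $\gamma$ with a wall $w$.
\end{proposition}

\begin{proof}
  We compare the coefficients of $e_S$ by induction on $|S|$. Walls with
  $\br{S_w,S}=0$ do not contribute to $\Omega(\gamma)_S$. In particular both
  sides vanish if $v_S=0$, so let $v_S\ne0$.

  We first show that $\Omega(\gamma)_S=0$ if $\gamma$ is closed. As $X_wW$ is
  constant along $w$ between $I$-points, it suffices to consider a small
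  counterclockwise loop around an $I$-point $x$. It crosses a wall with sign
  $+1$ where the wall leaves $x$, and with sign $-1$ where it arrives. By
  \eqref{eq-near}, a wall $w$ starting at $x$ therefore contributes $X_wW(x)$.
  A wall $w$ passing through $x$ contributes
  \[ X_w\big(W(x-\eta v_w)-W(x+\eta v_w)\big) \]
  for small $\eta>0$. The coefficient of $e_S$ in this expression involves
  only $W_{S\setminus S_w}$, so we can compute it by the induction hypothesis
  along a general path next to $w$. Only walls $w'$ with labels disjoint from
  $S_w$ matter, and by genericity those near $x$ pass through $x$
  transversally to $w$. For them $X_wX_{w'}W$ is constant near $x$ by
  \eqref{eq-near}. So we obtain the coefficient of $e_S$ in
  \[ -\sum_{w'}\sign\br{S_w,S_{w'}}\cdot X_wX_{w'}W(x). \]
  Summing over $w$, each pair with $\br{S_w,S_{w'}}>0$ yields
  $-[X_w,X_{w'}]\,W(x)$. This cancels the contribution of the wall that the
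  pair generates at $x$. Only the initial walls starting at $x$ remain. If
  there are any, then $x=P_k$ and they contribute $X_kW(P_k)=0$.

  So $\Omega(\gamma)_S$ depends only on $Q$ and $Q'$. Choose the path
  \[ Q\;\longrightarrow\;Q+\lambda v_S\;\longrightarrow\;Q'+\lambda v_S
     \;\longrightarrow\;Q' \]
  for large $\lambda$; it is general after moving $Q$ and $Q'$ slightly. By
  \eqref{eq-potential} its first segment contributes $W^0_S-W(Q)_S$, and its
  last one $W(Q')_S-W^0_S$. The middle segment meets only walls parallel to
  $v_S$ and contributes nothing.
\end{proof}

\begin{corollary}[Wall-crossing respects products] \label{cor-auto}
  Under the same assumption, the values of $W$ at any two general points are
  related by a sequence of algebra automorphisms $1+X$, where each $X$ is a
  signed sum of wall operators.
\end{corollary}

\begin{proof}
  When a general path crosses an $I$-line at $x$, the potential changes from
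  $W$ to $W+XW$, where $X=\sum\pm X_w$ is summed over the walls through $x$.
  These walls lie on the same line, so by genericity any two of them share a
  label. Hence $X^2=0$ and $(Xf)(Xg)=0$ for all $f,g\in A$. Since $X$ is a
  derivation, $1+X$ is an automorphism.
\end{proof}

\section{Broccoli curves} \label{sec-broccoli}

To apply the formula we have to recognize walls and potentials as the two
kinds of pieces that arise when a curve is cut at a point of an edge. In this
section $q^4\ne1$.

\begin{definition}[Branches and rigid trees] \label{def-branch}
  The following objects are defined like refined curves through $\calP$, but
  use only a subset $S\subset I$ of the labels, with $v_S\ne0$.
  \begin{enumerate}
  \item[(a)] A \df{branch at $Q$} has an additional 1-valent vertex mapping to
    $Q$. Its edge, the \df{first edge}, points away from it.
  \item[(b)] A \df{rigid tree} has an additional unlabeled outgoing end, the
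    \df{last edge}. The line $L_j$ for $j\in F$ also counts as a rigid tree
    with $S=\{j\}$.
  \end{enumerate}
  By balancing, the first edge has direction $v_S$ and the last edge has
  direction $-v_S$. The multiplicity $m$ of a branch or rigid tree is the
  product of those of its vertices, not counting the 1-valent one.
\end{definition}

\begin{lemma} \label{lem-refined}
  The last edges of the rigid trees, with the operators $m\,D_S$, form a wall
  structure. Its potential for $W^0=\sum_j e_j$, summed over the non-fixed
  ends, is the sum $W(Q)$ of $m\,e_S$ over all branches at $Q$. It satisfies
  $X_kW(P_k)=0$ for all $k$.
\end{lemma}

\begin{proof}
  A rigid tree whose last edge starts at an unmarked vertex is the same as a
  pair of rigid trees with disjoint labels whose last edges cross there. A
  branch is either a single non-fixed end, or its first edge leads to an
  unmarked vertex $x$, where it splits into a rigid tree and a branch at $x$.
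  By \eqref{eq-Dq} these two descriptions are the rule for generating walls
  and the recursion \eqref{eq-potential}.

  A rigid tree whose last edge starts at the marking $k$ consists of one
  branch at $P_k$ if $k$ is real, and of two if $k$ is complex. Since
  $e_Se_U+e_Ue_S=(q+q^{-1})\{a\}\,e_{S\sqcup U}$, we get
  \begin{equation} \label{eq-Xk}
    X_k=\frac{\ad\big(e_kW(P_k)\big)}{q-q^{-1}}
    \qquad\text{resp.}\qquad
    X_k=\frac{\ad\big(e_kW(P_k)^2\big)}{q^2-q^{-2}}.
  \end{equation}
  As $e_k$ is central and $W(P_k)$ commutes with its powers, $X_kW(P_k)=0$.
\end{proof}

\begin{theorem}[Invariance of broccoli numbers] \label{thm-broccoli}
  For all $\Delta$, $F$, $r$, and $s$, the number $N^B(\Delta,F,\calP)$ is the
  same for all $\calP$ in general position.
\end{theorem}

\begin{proof}
  In the sum $\delta=\sum_V\delta(V)$ over the vertices of a refined curve the
  bounded edges cancel, so $\delta$ depends only on $\Delta$ and $F$. By lemma
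  \ref{lem-limit}, $N^B$ is a constant multiple of
  $\lim_{q\to i}\varepsilon^\delta N^q$. So by remark \ref{rem-general} it is
  enough to prove $N^q(\calP)=N^q(\calP')$ for generic $\calP$ and $\calP'$.
  Passing through a sufficiently general third collection, we may assume that
  they differ in only one condition.

  Suppose that this is the point $P_k$. Cutting the curves at $k$ gives
  \[ N^q(\calP)=\frac{\big(e_kW(P_k)^2\big)_I}2
     \qquad\text{resp.}\qquad
     N^q(\calP)=\frac{\big(e_kW(P_k)^3\big)_I}{3(q+q^{-1})} \]
  for real resp.\ complex $k$; in the second case three orderings of the
  branches give $q^a$ and three give $q^{-a}$. The function
  $Q\mapsto(e_kW(Q)^p)_I$ involves only branches without the label $k$. So it
  is the same for $\calP$ and $\calP'$, and by \eqref{eq-near} it is constant
  near $P_k$ and near $P_k'$. As $v_k=v_I=0$, the automorphisms of corollary
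  \ref{cor-auto} fix $e_k$ and preserve the coefficient of $e_I$. Hence the
  function has the same value at $P_k$ and $P_k'$.

  Now suppose that the condition is the line $L_j$, and let
  $S=I\setminus\{j\}$. Cutting off the end $j$ gives $N^q(\calP)=W(Q)_S$ and
  $N^q(\calP')=W(Q')_S$ for points $Q\in L_j$ and $Q'\in L_j'$ far out in the
  direction $v_j$. These points lie on no $S$-line, so we may move them
  slightly. The segment between them meets only walls parallel to $v_S=-v_j$,
  and so $W(Q)_S=W(Q')_S$ by proposition \ref{prop-crossing}.
\end{proof}

\section{Welschinger curves} \label{sec-welschinger}

From now on let $q=i$, and let $\Delta$ be a toric Del Pezzo degree in the
coordinates of \cite[definition 4.22]{GMS13}. In this section we only use that
\begin{equation} \label{eq-hexagon}
  v_1,\dots,v_n\in\{\pm(1,0),\,\pm(0,1),\,\pm(1,1)\}.
\end{equation}
We will pass from broccoli to Welschinger curves by changing the rules at one
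complex marking at a time.

\begin{definition}[Mixed curves]
  A \df{glued curve} is defined like a curve with vertices of types (1) to
  (7), except that two non-fixed ends $j,j'$ with $v_j=v_{j'}$ may be replaced
  by one outgoing \df{double end} of direction $2v_j$ with labels $\{j,j'\}$.
  Its multiplicity is $\prod_Vm_V$ times $i^{-1}$ for each double end. An
  \df{even component} is a connected component of the union of the even edges,
  and its \df{stems} are its vertices of type (3).

  Let $J$ be a set of complex markings. A \df{$J$-curve} is a glued curve such
  that
  \begin{enumerate}
  \item[(a)] type (6) occurs only at markings outside $J$, and type (7) only
    at markings in $J$;
  \item[(b)] every even component has exactly one stem.
  \end{enumerate}
  Let $N_J$ be the sum of the multiplicities of all $J$-curves through
  $\calP$.
\end{definition}

\begin{lemma} \label{lem-extreme}
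  The number $N_J/|G(\Delta,F)|$ equals $N^B(\Delta,F,\calP)$ if
  $J=\emptyset$, and $N^W(\Delta,F,\calP)$ if $J$ contains all complex
  markings.
\end{lemma}

\begin{proof}
  An even component of a glued curve is cut by its $c$ vertices of type (7)
  into $c+1$ parts. In each part the orientation leads to a unique stem or
  double end. So in this component
  \begin{equation} \label{eq-stems}
    \#\,\text{stems}+\#\,\text{double ends}=c+1.
  \end{equation}
  If type (7) does not occur, (b) thus says that there are no double ends.
  This proves the first claim.

  In a Welschinger curve, glue the two equal ends at each vertex of type (6b)
  or (8). These vertices become of type (7) resp.\ (4). The multiplicity is
  unchanged, since $a=0$ for type (6b) and $4\mid a$ for type (8). Every glued
  curve without type (6) arises exactly once in this way; note that a vertex
  of type (7) with two double ends would contradict \eqref{eq-dim}.

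  It remains to see that such a glued curve satisfies (b). If it has $n_7$
  vertices of type (7), the markings cut it into $1+r+2s-n_7=n-|F|-n_7$ parts,
  each with exactly one outgoing end. So there are $n_7$ double ends, and by
  \eqref{eq-stems} there are as many stems as even components. A component
  without a stem would meet no odd edge and hence be the whole curve, which
  this count excludes. So each component has exactly one stem.
\end{proof}

\begin{notation}
  Fix $J$. We define branches and rigid trees as in definition
  \ref{def-branch}, but with the rules and multiplicities of $J$-curves. There
  is one exception to (b): if the first resp.\ last edge is even, its
  component must have \textsl{no} stem. Let
  \[ W(Q)=\Wo(Q)+\We(Q) \]
  be the sum of $m\,e_S$ over all branches at $Q$, split according to the
  parity of $v_S$. Let $Z(Q)$ be defined like $\We(Q)$, but with \textsl{one}
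  stem in the component of the first edge. Finally, put
  \[ R=\frac1{2i}\,\Wo^2-\We. \]
\end{notation}

At $q=i$ we have $e_Se_U=(-1)^{a}\,e_Ue_S$ with $a=\br{S,U}$. In particular
$Z(Q)$ is central. If $v_S$ and $v_U$ are odd, then $v_S+v_U$ has the parity
of $a$, and
\begin{equation} \label{eq-square}
  \frac{e_Se_U+e_Ue_S}{2i}=\begin{cases}
    i^{a-1}\,e_{S\sqcup U} & \text{if $a$ is even},\\
    0 & \text{if $a$ is odd}.
  \end{cases}
\end{equation}
So $\Wo^2/2i$ counts the pairs of odd branches whose directions have an even
sum, with the multiplicity of a vertex of type (6). In particular $R_S=0$ if
$v_S$ is odd.

\begin{lemma} \label{lem-mixed}
  The last edges of the rigid trees, with the operators $m\,D_S$, form a wall
  structure, and $W$ is its potential for
  \[ W^0=\sum_j e_j+i^{-1}\sum_{j<j',\;v_j=v_{j'}}e_{\{j,j'\}}, \]
  where $j$ and $j'$ run over the non-fixed ends. If $e_kR(P_k)\in A_0$ then
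  $X_kW(P_k)=0$.
\end{lemma}

\begin{proof}
  We decompose rigid trees and branches as in lemma \ref{lem-refined}. For
  rigid trees this gives the rule for generating walls by \eqref{eq-bracket};
  an even last edge receives the stem of its component when it runs into a
  vertex of type (3). An odd first edge of a branch can lead to a vertex of
  type (2) or (3). An even one can only lead to type (4), as its component has
  no stem. These are exactly the non-zero cases of \eqref{eq-Di}, with the
  correct multiplicities. So \eqref{eq-potential} holds.

  Now evaluate all functions at $P_k$, and write $D(f)=\sum_Sf_SD_S$ for
  $f\in A$. This is $\ad(f)/2i$ if $f$ has only odd terms. We claim that
  $X_k\Wo=0$. For a real marking this is clear, as $X_k=D(e_k\Wo)$. For a
  complex marking consider
  \[ Y=\lim_{q\to i}\frac{\ad(e_k\Wo^2)}{q^2-q^{-2}}, \]
  where the vector $\Wo\in A$ is kept fixed, while the square and the
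  commutator are formed with the parameter $q$. Then $Y\Wo=0$, since this
  holds before taking the limit. By the computation for \eqref{eq-Xk} and by
  \eqref{eq-limits}, the limit exists and is the sum of the operators obtained
  by joining two odd branches at a vertex of type (5) or (6).

  If $k\notin J$, the only other initial walls at $P_k$ are the odd ones
  leaving a vertex of type (6). If $k\in J$, we have to replace the terms of
  type (6) in $Y$ by those of type (7). Using \eqref{eq-square} we get
  \[ X_k=Y+i^{-1}D(e_k\Wo Z)\quad\text{for }k\notin J,
     \qquad X_k=Y-D(e_kR)\quad\text{for }k\in J. \]
  The claim follows, in the first case because $Z$ is central, and in the
  second because $D(A_0)=0$.

  Being a derivation, $X_k$ then also kills $\Wo^2$. It kills $R$ as well,
  since by assumption every term $e_S$ of $R$ has $k\in S$ or $v_S=0$. Hence
  $X_k\We=0$.
\end{proof}

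The next lemma is the only place in this section where fixed ends make a
difference.

\begin{lemma}[Branches far away] \label{lem-far}
  Let $F=\emptyset$, and let $S\subset I$ be such that $v_S$ is even and
  non-zero. Then there is a general point $Q$ with $R(Q)_S=0$.
\end{lemma}

\begin{proof}
  Let $\ell$ be a coordinate function on $\RR^2$ or its negative, chosen so
  that $\ell(v_S)\ge2$. Take a general $Q$ at which $\ell$ is larger than at
  the starting points of all walls. Then every wall $w$ that meets the
  half-plane $\ell\ge\ell(Q)$ has $\ell(-v_w)>0$.

  Consider a branch at $Q$ whose first direction $u$ has $\ell(u)\ge1$, and
  follow the orientation from $Q$ to an end. At each vertex the direction
  changes by $-v_w$ for the wall $w$ arriving there. So the path stays in the
  half-plane, and the value of $\ell$ on its direction increases strictly at
  each vertex. By \eqref{eq-hexagon} the final value is at most $1$ for an odd
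  branch, whose path remains odd, and at most $2$ for an even one. Hence all
  odd branches at $Q$ have $\ell(u)\le1$ and all even ones have $\ell(u)\le2$,
  with equality only if the branch consists of just one end or double end.

  As $\ell(v_S)\ge2$, we can therefore compute $R(Q)_S$ with $W^0$ in place of
  $W(Q)$. Two vectors in \eqref{eq-hexagon} are equal, opposite, or have
  determinant $\pm1$. Opposite ends do not contribute since $v_S\ne0$. By
  \eqref{eq-square}, ends with determinant $\pm1$ contribute $0$, and two
  equal ends $j,j'$ contribute $i^{-1}e_{\{j,j'\}}$. This cancels the term of
  the corresponding double end.
\end{proof}

\begin{proposition}[The square of the potential] \label{prop-square}
  Let $F=\emptyset$. Then $R(Q)\in A_0$ for every general point $Q$, and
  $e_kR(P_k)\in A_0$ for every marking $k$.
\end{proposition}

\begin{proof}
  The second statement follows from the first by \eqref{eq-near}. For the
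  first we allow only the markings of a subset $M$ in all branches and rigid
  trees, and use induction on $M$. Lemmas \ref{lem-mixed} and \ref{lem-far}
  hold verbatim with this restriction. For $k\in M$ the function $e_kR$
  involves only markings in $M\setminus\{k\}$, so $e_kR(P_k)\in A_0$ by
  induction and \eqref{eq-near}. By lemma \ref{lem-mixed} we can thus apply
  corollary \ref{cor-auto} to $W$. Its automorphisms $1+X$ preserve parities
  by \eqref{eq-Di}. So they transform $\Wo$ and $\We$ separately, and
  therefore also $R$.

  Suppose that $S$ is minimal such that $v_S\ne0$ and $R(Q)_S\neq0$ for some
  general $Q$. Then $v_S$ is even. Moreover $(XR)_S=0$ at all general points,
  since this coefficient involves only the terms of $R$ for proper subsets of
  $S$, and these lie in $A_0$. So $R_S$ has the same value at all general
  points. By lemma \ref{lem-far} this value is $0$, a contradiction.
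\end{proof}

\begin{theorem}[Welschinger numbers equal broccoli numbers] \label{thm-equal}
  Let $\Delta$ be a toric Del Pezzo degree, and let $r+2s=n-1$. Then
  $N^W(\Delta,\emptyset,\calP)=N^B(\Delta,\emptyset,\calP)$ for all $\calP$ in
  general position. In particular, the Welschinger number does not depend on
  $\calP$.
\end{theorem}

\begin{proof}
  By remark \ref{rem-general} and lemma \ref{lem-extreme} it suffices to show
  $N_J=N_{J\cup\{k\}}$ for generic $\calP$ and a complex marking $k\notin J$.
  The curves in which $k$ has type (5) are the same in both counts. Cut all
  other curves at $k$. For type (6) we obtain two odd branches and a term of
  $Z(P_k)$. For type (7) exactly one of the two sides contains the stem of the
  component of $k$, so we obtain a term of $\We(P_k)$ and a term of $Z(P_k)$.
  None of these pieces contains the label $k$, so they are the same for $J$
  and $J\cup\{k\}$. By \eqref{eq-square} it follows that
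  \[ N_J-N_{J\cup\{k\}}=\big(e_k\,R(P_k)\,Z(P_k)\big)_I. \]
  Now $e_kR(P_k)\in A_0$ by proposition \ref{prop-square}, whereas all terms
  $e_S$ of $Z(P_k)$ have $v_S\ne0$. Since $v_I=0$ the coefficient vanishes.
  The last statement follows from theorem \ref{thm-broccoli}.
\end{proof}

\section{Welschinger curves with fixed ends} \label{sec-fixed}

It remains to discuss theorem \ref{thm-equal} for $F\ne\emptyset$. We first
show that some restriction on $F$ is necessary.

\begin{example}[Cubics with three fixed ends] \label{ex-counter}
  Let $\Delta$ contain each of $(-1,0)$, $(0,-1)$, and $(1,1)$ three times,
  fix the three ends of direction $(-1,0)$, and let $r=3$ and $s=1$. A vertex
  of type (8) cannot occur, since its two even edges would have to originate
  from different complex markings. By the count of double ends in lemma
  \ref{lem-extreme}, a Welschinger curve has equally many vertices of types
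  (7) and (8). So here the Welschinger curves are the broccoli curves without
  a vertex of type (6a).

  Move the complex point far to the left. By \cite[proposition 6.8 and theorem
  6.10]{GMS13} all broccoli curves are then of the shape called (F) there: the
  complex marking lies on a floor, next to a horizontal edge of some weight
  $k_1$ leading to the right. The formula of that theorem has three terms.
  \begin{center}
  \begin{tabular}{|l|c|c|c|} \hline
    curve to the right of the floor & $k_1$ & type of the marking &
      contribution \\ \hline
    a conic containing one of the fixed ends & 1 & (5) & $3$ \\
    two lines & 1 & (5) & $3$ \\
    a conic containing none of the fixed ends & 2 & (6a) & $-2$ \\ \hline
  \end{tabular}
  \end{center}
  Hence $N^B=4$, in agreement with the table in \cite[example 6.11]{GMS13},
  but $N^W=6$. If instead we move the three real points far to the left one
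  after the other, the same decomposition leaves the complex marking at the
  vertex of a line. It then always has type (5), and $N^W=N^B=4$.

  So corollaries 5.16 and 5.17 of \cite{GMS13} both fail for this $F$. The
  reason is that the proof of lemma 5.15 there considers only bounded edges
  attached to the moving part of a bridge curve, whereas here this part can
  slide to infinity along the three fixed ends. The Caporaso--Harris formula
  of \cite{GMS13} and its application to Welschinger invariants are not
  affected.
\end{example}

The distinct vectors $\rho$ in a toric Del Pezzo degree generate the rays of
the fan of the surface. The two neighbors of $\rho$ add up to $-c_\rho\,\rho$,
where $c_\rho\in\{-1,0,1\}$ is the self-intersection number of the
corresponding toric divisor. For $\PP^2$ the following result allows two fixed
ends in each direction, and by example \ref{ex-counter} this bound cannot be
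raised.

\begin{proposition}[Equality with fixed ends]
  Let $\Delta$ be a toric Del Pezzo degree, and assume that for each $\rho$ at
  most $c_\rho+1$ ends of direction $\rho$ are fixed. Then
  $N^W(\Delta,F,\calP)=N^B(\Delta,F,\calP)$ for all $\calP$ in general
  position, and this number does not depend on $\calP$.
\end{proposition}

\begin{proof}
  We only have to extend lemma \ref{lem-far}. Let $\varphi$ be the function
  that is linear on each cone of the fan and has $\varphi(\rho)=1$ for all
  $\rho$. Enclose each ray of the fan in a wide half-strip. Outside a large
  disk these strips are disjoint and leave one sector for each maximal cone.
  The walls consist there of half-lines, each of which either lies in a strip,
  or lies in a sector and has its direction in the interior of that cone. All
  of them run outwards, except for one half of each line $L_j$, which lies in
  the strip of $v_j$.

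  Take a general $Q$ far out in the sector of a cone containing $v_S$, and let
  $\ell$ be the linear form that agrees with $\varphi$ on this cone. Then
  $\ell(v_S)\ge2$. Follow a branch with first direction $u$ and $\ell(u)\ge1$
  as before, and record the derivative of $\varphi$ along the path whenever it
  is in a sector. A vertex in a sector increases this derivative by
  $\varphi(-v_w)\ge1$.

  If the path enters the strip of $\rho$ with direction $u'$, then inside the
  strip its direction changes only by multiples of $\rho$, so it leaves on the
  other side. Passing to the next cone increases the derivative by
  $(c_\rho+2)\,|\det(\rho,u')|\ge c_\rho+2$. Each fixed end attached in the
  strip decreases it by $1$, and all other walls increase it. So the total
  change is again at least $1$.

  There are only finitely many possible directions. Hence the path crosses a
  bounded number of strips, and $\varphi$ drops by a bounded amount in each of
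  them. So the path never enters the disk if $Q$ is far enough out. The final
  derivative is $1$ for an odd and $2$ for an even branch. We thus obtain the
  same bounds on $\ell(u)$ as in lemma \ref{lem-far}, with the same condition
  for equality, and conclude in the same way.
\end{proof}

\begin{remark}
  The monotonicity of a convex piecewise linear function along such paths is a
  familiar device in the theory of broken lines; see e.g.\ \cite{GHKK18}.
\end{remark}

\end{document}
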